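\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e_1}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Sc}{\mathsf S}
\newcommand{\Cs}{\mathsf C}
\newcommand{\rr}{\mathsf r}
\DeclareMathOperator{\re}{Re}

\title[Ground states near a sphere of minima]{Limiting Profiles and Symmetry of Ground States for Nonlinear Schr\"odinger Equations with a Sphere of Dispersion Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

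\begin{abstract}
We determine the shape of the ground states of $h(|D|)u+\eps^2u=|u|^{p-2}u$ in $\R^N$ as $\eps\downarrow0$. Here $h$ vanishes quadratically on the unit sphere and $p$ lies below the Stein--Tomas exponent. The class includes the fractional--logarithmic Laplacian and the biharmonic operator with mixed dispersion. In this range the ground-state energy was known only up to constant factors, and no limiting profile was known. We prove that every ground state concentrates in frequency on exactly one pair of antipodal caps. After a rigid motion it is a plane wave modulated by a ground state of the focusing Newell--Whitehead--Segel equation
\[
 \bigl(i\partial_t+\tfrac12\Delta_y\bigr)^2Q+Q=|Q|^{p-2}Q .
\]
We prove that this equation has a ground state, and we obtain the exact leading term of the energy. For the fractional--logarithmic equation this gives the sharp small-mass asymptotics of the energy, the multiplier and the normalized minimizers, in every dimension and for all mass-subcritical and mass-critical powers. In dimensions two and three, for $p$ close to the Stein--Tomas exponent and small $\eps$, we prove that the nonradial ground states are exactly axially symmetric.
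\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Dispersive equations with a nonmonotone symbol behave very differently from the classical Schr\"odinger equation near the bottom of the spectrum. A recent example involves the fractional--logarithmic Laplacian $(-\Delta)^{s+\log}$, $0<s<1$, which is the derivative of $(-\Delta)^t$ at $t=s$; see \cite{GH} and the references therein. Its symbol $\ell(\xi)=|\xi|^{2s}\ln|\xi|^2$ takes its least value $-b_s$ on the whole sphere $|\xi|=r_s$, where
\[
 b_s=\frac1{es},\qquad r_s=e^{-1/(2s)} .
\]
Standing waves $\Psi=e^{i\lambda t}u(x)$ of the focusing equation
\[
 i\partial_t\Psi-(-\Delta)^{s+\log}\Psi=-|\Psi|^{p-2}\Psi
\]
correspond to solutions of
\begin{equation}\label{log}
 (-\Delta)^{s+\log}u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N .
\end{equation}
Normalized ground states are the minimizers of
\begin{equation}\label{mc}
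 m(c)=\inf_{\|u\|_2=c}I(u),\qquad
 I(u)=\frac12\int\ell\,|\widehat u|^2\,d\xi-\frac1p\|u\|_p^p .
\end{equation}

Gouasmia and Hajaiej \cite{GH} proved that $m(c)$ is attained for every $c>0$ when $2<p\le2+4s/N$. They showed that, as $c\downarrow0$, minimizers concentrate in frequency near the sphere $|\xi|=r_s$ and spread out in space. They also bounded the gap $-b_sc^2/2-m(c)$ between two powers of $c$. These powers differ when $N\ge2$. The leading coefficient and the limiting envelope were left undetermined in every dimension.

The same geometry occurs in the biharmonic equation with mixed dispersion, which is also a stationary equation of Swift--Hohenberg type:
\begin{equation}\label{bih}
 \Delta^2u+2\Delta u+(1+\beta)u=|u|^{p-2}u,\qquad\beta>0 .
\end{equation}
Its normalized solutions were studied in \cite{FJMM}. Lenzmann and Weth \cite{LW} discovered the role of the Stein--Tomas exponent
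\[
 2_*=\frac{2(N+1)}{N-1}.
\]
For $p\ge2_*$ they expressed the leading term of the ground-state energy, as $\beta\downarrow0$, through the sharp Stein--Tomas constant. For $2<p<2_*$ they found its order of magnitude by means of Knapp trial functions, and deduced that ground states are not radial. Mandel and Oliveira e Silva \cite{MO} extended these bounds to general symbols and excluded certain block-radial symmetries. They also showed that the Fourier transform of a ground state concentrates near the sphere and becomes rough along it. Recently, Klein and Roudenko \cite{KR} derived the corresponding rates for the mass, and computed nonradial planar solutions starting from Knapp-type initial guesses.

Below $2_*$, these results compare orders of magnitude. They say which symmetries a ground state cannot have, but they do not say what it looks like. Our objective is to answer this question. We show that, for every symbol with a nondegenerate minimum on a sphere, ground states have the form
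\[
 u(x)\approx\text{const}\cdot\re\bigl(e^{ix_1}Q(\eps x_1,\sqrt\eps\,x')\bigr),\qquad x=(x_1,x'),
\]
in suitable coordinates. The envelope $Q$ is a ground state of a limiting equation that does not depend on the symbol. With the opposite sign of the cubic nonlinearity, this is the stationary form of the amplitude equation derived formally by Newell and Whitehead \cite{NW} and Segel \cite{Se} for convection rolls. Here it is obtained rigorously, as the limit of a minimization problem in which no ansatz is imposed. We then use the limiting equation to prove exact axial symmetry in dimensions two and three for $p$ near $2_*$. To our knowledge, this is the first proof that a continuous symmetry survives in the nonradial regime.

The main difficulty is that the minimizing sphere contains about $\eps^{-(N-1)/2}$ caps of the relevant size. A minimizer could distribute its mass among these caps in many ways, for instance along a polygon or over an intermediate angular scale. The usual vanishing lemma detects none of this, since all such functions vanish on balls of fixed radius. We replace it by an inverse theorem on tubes of length $\eps^{-1}$ and width $\eps^{-1/2}$.

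Our compactness argument follows the scheme that Frank, Lieb and Sabin \cite{FLS} developed for the endpoint Stein--Tomas inequality, after Christ and Shao \cite{CS} had discovered antipodal concentration there. From \cite{FLS} we take the use of Tao's bilinear estimate \cite{Tao}, local smoothing, and a Br\'ezis--Lieb lemma with an oscillating main term. In that problem, concentration is an obstruction to be excluded, and its limit is a free Schr\"odinger wave. In ours it always occurs, at a scale fixed by $\eps$, and its limit is the off-shell problem \eqref{Sdef}. For the symmetry theorem we show that the envelopes approach Gaussian beams as $p\uparrow2_*$. We then use the nondegeneracy of Gaussians in the Strichartz inequality, due to Duyckaerts, Merle and Roudenko \cite{DMR}.

\medskip
\noindent\textbf{Outline of the paper.} \textbf{Section 2} introduces the class of symbols and the limiting problem, and states the main theorems. \textbf{Section 3} proves the convergence of ground states. \textbf{Section 4} treats the normalized problem \eqref{mc}. \textbf{Section 5} proves axial symmetry. The \textbf{Appendix} contains an averaging lemma and the second-variation estimate at the Gaussian.

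\section{Preliminaries and Main Results}

Throughout, $N\ge1$ and the Fourier transform $\mathcal F$ is unitary. When $N=1$, the transverse variables are omitted and $2_*=\infty$. A rigid motion is a map $x\mapsto Ox+x_0$ with $O\in O(N)$. We put
\[
 \gamma=\frac{N+1}2,\qquad
 \alpha_q=(N+1)\Bigl(\frac12-\frac1q\Bigr),\qquad \alpha=\alpha_p,\qquad
 \mu_q=\frac1\pi\int_0^\pi|\cos\theta|^q\,d\theta .
\]
Thus $0<\alpha<1$ exactly when $2<p<2_*$.

\begin{definition}
A continuous function $h:[0,\infty)\to[0,\infty)$ is an admissible symbol of order $s>0$ if $h(r)>0$ for $r\ne1$ and
\[
 \lim_{r\to1}\frac{h(r)}{(r-1)^2}=1,\qquad\liminf_{r\to\infty}r^{-2s}h(r)>0 .
\]
We write $\bar p=\min\{2_*,2_s^*\}$, where $2_s^*=2N/(N-2s)$ if $N>2s$, and $2_s^*=\infty$ otherwise.
\end{definition}

Note that $\bar p=2_*$ when $s\ge N/(N+1)$. Equation \eqref{bih} corresponds to $h(r)=(r^2-1)^2/4$, $s=2$ and $\beta=4\eps^2$. Equation \eqref{log} corresponds to
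\begin{equation}\label{hlog}
 h(r)=\frac{r^{2s}\ln r^{2s}-r^{2s}+1}{2s^2},\qquad\text{since}\quad
 \ell(r_s\xi)+b_s=\frac{2s}e\,h(|\xi|).
\end{equation}

Let $H$ be the space of real functions $u\in L^2(\R^N)$ for which
\[
 \D_\eps(u)=\int\bigl(h(|\xi|)+\eps^2\bigr)|\widehat u(\xi)|^2\,d\xi
\]
is finite. It embeds in $H^s(\R^N)$. For $2<p<\bar p$ and $\eps>0$, set
\[
 R_\eps=\inf_{u\in H\setminus\{0\}}\frac{\D_\eps(u)}{\|u\|_p^2}.
\]
For fixed $\eps$ the infimum is attained, by the usual argument with the vanishing lemma and the Br\'ezis--Lieb lemma. A \emph{ground state} is a minimizer normalized by $\D_\eps(u)=\|u\|_p^p$. Equivalently, it is a nonzero solution of least action of
\begin{equation}\label{E}
 h(|D|)u+\eps^2u=|u|^{p-2}u\quad\text{in }\R^N .
\end{equation}

\begin{remark}
Nothing is lost by taking $u$ real. For $u=v+iw$ we have
\[
 \D_\eps(u)\ge R_\eps\bigl(\|v^2\|_{p/2}+\|w^2\|_{p/2}\bigr)\ge R_\eps\|u\|_p^2 .
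\]
Equality for both $u$ and $e^{i\pi/4}u$ forces $u^2/|u|^2$ to be constant where $u\neq0$. Hence complex minimizers are real up to a constant phase, as observed for \eqref{bih} in \cite{LW}.
\end{remark}

We next introduce the limiting problem. Write $(t,y)\in\R\times\R^{N-1}$, with dual variable $\zeta=(\tau,\eta)$, and let $\mathcal L=i\partial_t+\frac12\Delta_y$. Let $X$ be the Hilbert space of complex functions $A$ with
\[
 \|A\|_X^2=\|\mathcal LA\|_2^2+\|A\|_2^2=\int w_0|\widehat A|^2\,d\zeta<\infty,\qquad
 w_0(\zeta)=1+\bigl(\tau+\tfrac12|\eta|^2\bigr)^2 .
\]
Define
\begin{equation}\label{Sdef}
 \Sc=\Sc(N,p)=\inf_{A\in X\setminus\{0\}}\frac{\|A\|_X^2}{\|A\|_p^2}.
\end{equation}
An \emph{envelope ground state} is a minimizer $Q$ normalized by $\|Q\|_X^2=\|Q\|_p^p$. It solves
\[
 \bigl(i\partial_t+\tfrac12\Delta_y\bigr)^2Q+Q=|Q|^{p-2}Q .
\]

Our first result identifies the limit of \eqref{E}.

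\begin{theorem}[Sharp constant and limiting profile]\label{main}
Let $N\ge1$, let $h$ be admissible, and let $2<p<\bar p$.
\begin{enumerate}
\item The infimum $\Sc$ is positive and attained. Every envelope ground state satisfies
\begin{equation}\label{Qmass}
 \|Q\|_p^p=\Sc^{p/(p-2)},\qquad\|Q\|_2^2=\Bigl(1-\frac\alpha2\Bigr)\Sc^{p/(p-2)} .
\end{equation}
\item As $\eps\downarrow0$,
\[
 R_\eps=\Bigl(\tfrac12\mu_p^{-2/p}\,\Sc+o(1)\Bigr)\eps^{2-\alpha}.
\]
\item Let $u_n$ be ground states with parameters $\eps_n\to0$. After passing to a subsequence and composing each $u_n$ with a rigid motion, there is an envelope ground state $Q$ such that
\begin{equation}\label{profile}
 \Bigl(\frac{2\mu_p}{\eps_n^2}\Bigr)^{\frac1{p-2}}u_n\Bigl(\frac t{\eps_n},\frac y{\sqrt{\eps_n}}\Bigr)
 -\re\bigl(e^{it/\eps_n}Q(t,y)\bigr)\longrightarrow0
\end{equation}
in $L^q(\R^N)$ for every $2\le q<\bar p$. The probability measures $\|u_n\|_2^{-2}|\widehat u_n|^2d\xi$ converge weakly to $\frac12(\delta_{\ee}+\delta_{-\ee})$.
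\item If $N\ge2$ and $\eps$ is small, every ground state $u$ has an axis. More precisely, there is a unit vector $\omega$ such that $O\omega=\pm\omega$ whenever $u(Ox+x_0)\equiv\pm u(x)$.
\end{enumerate}
\end{theorem}

Part (4) excludes radial symmetry, and also the triangular, square and hexagonal symmetries in the plane. For \eqref{bih}, part (2) says that the quotient studied in \cite{LW} equals
\[
 \bigl(2^{\alpha-1}\mu_p^{-2/p}\,\Sc+o(1)\bigr)\beta^{1-\alpha/2},\qquad2<p<2_* .
\]
Together with \cite[Theorem 1.3(i)]{LW}, this gives the leading term for all Sobolev-subcritical powers.

The second result concerns the normalized problem.

\begin{theorem}[Small-mass minimizers]\label{normalized}
Let $N\ge1$, $0<s<1$ and $2<p\le2+4s/N$. Put
\[
 \nu=\frac{8(p-2)}{8-(N+1)(p-2)},\qquad
 \mathsf m=\frac{2-\alpha}{4r_s^N}\Bigl(\frac s{e\mu_p}\Bigr)^{\frac2{p-2}}\Sc^{\frac p{p-2}},\qquad
 \Lambda=\frac{2s}e\,\mathsf m^{-\nu/2}.
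\]
Let $u_c$ be any minimizer of \eqref{mc}, with multiplier $\lambda_c$ in \eqref{log}. As $c\downarrow0$, uniformly in the choice of minimizer,
\begin{equation}\label{gaps}
 \lambda_c=\frac1{es}+\bigl(\Lambda+o(1)\bigr)c^\nu,\qquad
 m(c)=-\frac{c^2}{2es}-\Bigl(\frac\Lambda{2+\nu}+o(1)\Bigr)c^{2+\nu}.
\end{equation}
Define $\eps_c>0$ by $\lambda_c=b_s+2s\eps_c^2/e$. Every sequence $c\to0$ has a subsequence along which, after rigid motions,
\[
 u_c(x)=\Bigl(\frac{\lambda_c-b_s}{2\mu_p}\Bigr)^{\frac1{p-2}}
 \re\Bigl(e^{ir_sx_1}Q\bigl(\eps_cr_sx_1,\sqrt{\eps_c}\,r_sx'\bigr)\Bigr)+E_c(x).
\]
Here $Q$ is an envelope ground state and $\|E_c\|_q=o(\|u_c\|_q)$ for $2\le q\le p$. If $N\ge2$ and $c$ is small, no minimizer is radial about any point.
\end{theorem}

Thus the exponent in the lower gap bound of \cite[Theorem 3.8]{GH} is the correct one. When $N=1$ all constants are explicit, since up to phase and translation
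\[
 Q(t)=(p/2)^{1/(p-2)}\operatorname{sech}^{2/(p-2)}\bigl((p-2)t/2\bigr).
\]

The third result gives an exact symmetry of the nonradial ground states.

\begin{theorem}[Axial symmetry]\label{axial}
Let $N\in\{2,3\}$. There is $p_0=p_0(N)\in(2,2_*)$ with the following property. If $h$ is admissible of order $s\ge N/(N+1)$ and $p_0<p<2_*$, then there is $\eps_0>0$ such that, for $0<\eps<\eps_0$, every ground state of \eqref{E} is a function of $x_1$ and $|x'|$ after a rigid motion.
\end{theorem}

This applies to \eqref{bih}, and to \eqref{log} with $N/(N+1)\le s<1$ and $\lambda$ close to $b_s$.

\begin{remark}
We do not prove that the envelope ground state is unique when $N\ge2$, which is why the profiles converge only along subsequences. The number $p_0$ is not explicit. Axial symmetry for the remaining exponents and for $N\ge4$ is left open.
\end{remark}

\section{Ground States near the Bottom of the Spectrum}

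In this section $h$ is admissible, $2<p<\bar p$, and $0<\eps\le1/2$.

\subsection*{The envelope map}
Put
\[
 \xi_\eps(\zeta)=(1+\eps\tau,\sqrt\eps\,\eta),\qquad
 \Pi_\eps=\{\tau>-1/\eps\},\qquad
 w_\eps(\zeta)=1+\eps^{-2}h(|\xi_\eps(\zeta)|).
\]
The map $\xi_\eps$ sends $\Pi_\eps$ onto $\{\xi_1>0\}$ and has Jacobian $\eps^\gamma$. Since
\[
 \eps^{-1}(|\xi_\eps(\zeta)|-1)\longrightarrow\tau+\tfrac12|\eta|^2,
\]
we have $w_\eps\to w_0$ pointwise. For $u\in H$ and complex $F\in L^2(\R^N)$, define
\begin{gather*}
 J_\eps u=2\eps^\gamma\one_{\Pi_\eps}w_\eps^{1/2}\,(\widehat u\circ\xi_\eps),\\
 T_\eps F=\re\Bigl(e^{it/\eps}\mathcal F^{-1}\bigl(\one_{\Pi_\eps}w_\eps^{-1/2}F\bigr)\Bigr),\qquad
 T_0F=\mathcal F^{-1}\bigl(w_0^{-1/2}F\bigr).
\end{gather*}
A real function is determined by its Fourier transform on $\{\xi_1>0\}$. Hence $J_\eps$ is a real-linear bijection from $H$ onto $L^2(\Pi_\eps)$, and a change of variables gives
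\begin{equation}\label{identities}
 \begin{gathered}
 T_\eps J_\eps u(t,y)=u(t/\eps,y/\sqrt\eps),\\
 \|J_\eps u\|_2^2=2\eps^{\gamma-2}\D_\eps(u),\qquad
 \|T_\eps J_\eps u\|_q^q=\eps^\gamma\|u\|_q^q .
 \end{gathered}
\end{equation}
The map $T_0$ is an isometry from $L^2$ onto $X$. If $\|\cdot\|$ denotes the operator norm from $L^2$ to $L^p$, then
\begin{equation}\label{norms}
 R_\eps=\tfrac12\eps^{2-\alpha}\|T_\eps\|^{-2},\qquad\Sc=\|T_0\|^{-2}.
\end{equation}
For a sequence $\eps_n$ we abbreviate $J_{\eps_n},T_{\eps_n}$ to $J_n,T_n$.

For $1\le M\le1/(2\eps)$, let
\[
 \Sigma_{\eps,M}=\bigl\{\zeta\in\Pi_\eps:\bigl||\xi_\eps(\zeta)|-1\bigr|\le M\eps\bigr\}.
\]
On this set $|2\tau+\eps\tau^2+|\eta|^2|\le3M$ and $2+\eps\tau>1$. Therefore
\begin{equation}\label{bounded}
 \Sigma_{\eps,M}\cap\{|\eta|\le K\}\subset\{|\tau|\le3M+K^2\}.
\end{equation}
Also, $\one_{\Sigma_{\eps,M}}w_\eps^{-1/2}$ is bounded by one and converges almost everywhere as $\eps\downarrow0$.

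\begin{lemma}[Uniform bounds]\label{uniform}
Let $2\le q<\bar p$. There is $C$, independent of $\eps$ and $M$, such that $\|T_\eps F\|_q\le C\|F\|_2$. If $F$ vanishes on $\Sigma_{\eps,M}$, then $\|T_\eps F\|_q\le CM^{-1/2}\|F\|_2$.
\end{lemma}
\begin{proof}
Suppose that $\widehat v$ is supported in $\{||\xi|-1|\le\delta\}$, with $\delta\le1/2$. The Stein--Tomas inequality \cite{Stein} states that the Fourier extension operator maps $L^2(\mathbb S^{N-1})$ boundedly into $L^{2_*}(\R^N)$; this is trivial for $N=1$. Applying it on each sphere, and using Cauchy--Schwarz in the radius, gives $\|v\|_{2_*}\le C\delta^{1/2}\|v\|_2$. By H\"older's inequality,
\[
 \|v\|_q\le C\delta^{\alpha_q/2}\|v\|_2 .
\]

We may assume that $F=J_\eps u$. For $j\geq0$, the part of $u$ with frequencies
\[
 2^jM\eps<\bigl||\xi|-1\bigr|\le\min\{2^{j+1}M\eps,1/2\}
\]
has $L^2$ norm at most $C(2^jM\eps)^{-1}\D_\eps(u)^{1/2}$. The part with $||\xi|-1|>1/2$ has $H^s$ norm, and hence $L^q$ norm, at most $C\D_\eps(u)^{1/2}$. Summing, we see that the part with $||\xi|-1|>M\eps$ has $L^q$ norm at most
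\[
 C(M\eps)^{\alpha_q/2-1}\D_\eps(u)^{1/2}.
\]
The part with $||\xi|-1|\le\eps$ satisfies the same bound with $M=1$, because $\|u\|_2\le\eps^{-1}\D_\eps(u)^{1/2}$. Both assertions now follow from \eqref{identities}, since $\gamma/q+\alpha_q/2=\gamma/2$ and $\alpha_q\le1$.
\end{proof}

\begin{lemma}[A fixed profile]\label{fixed}
Let $2\le q<\bar p$. Then $T_0:L^2\to L^q$ is bounded. For each $F\in L^2$, as $\eps\downarrow0$,
\[
 \bigl\|T_\eps F-\re(e^{it/\eps}T_0F)\bigr\|_q\to0,\qquad
 \|T_\eps F\|_q^q\to\mu_q\|T_0F\|_q^q .
\]
\end{lemma}
\begin{proof}
If $F$ is bounded with compact support, then $\one_{\Pi_\eps}w_\eps^{-1/2}F\to w_0^{-1/2}F$ in $L^{q'}$. The first limit follows from the Hausdorff--Young inequality, and the second from Lemma~\ref{averaging}. By Lemma~\ref{uniform}, $\mu_q\|T_0F\|_q^q\le C\|F\|_2^q$ for these $F$. Thus $T_0$ is bounded, and both limits extend to $L^2$ by density.
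\end{proof}

The next lemma shows that waves travelling in other directions leave no mass on a given tube.

\begin{lemma}[Local compactness]\label{local}
If $\eps_n\to0$ and $F_n\rightharpoonup0$ in $L^2$, then $T_nF_n\to0$ in $L^2_{\rm loc}$.
\end{lemma}
\begin{proof}
Assume that $\|F_n\|_2\le1$. Fix $M,K,L\ge1$, write $\Sigma_n=\Sigma_{\eps_n,M}$, and split $F_n$ into three parts.

The part outside $\Sigma_n$ contributes at most $CM^{-1/2}$ in $L^2$, by Lemma~\ref{uniform}.

Next consider the part on $\Sigma_n\cap\{|\eta|\le K\}$. By \eqref{bounded}, the functions $\one_{\Sigma_n\cap\{|\eta|\le K\}}w_{\eps_n}^{-1/2}$ converge strongly in $L^2$. The inverse Fourier transforms of their products with $F_n$ are therefore uniformly bounded and tend to zero pointwise. This part tends to zero in $L^2(B_L)$.

The rest is a sum of at most $N-1$ disjointly supported functions, each supported in a set $\Sigma_n\cap\{|\eta_j|>K/\sqrt N\}$. Fix all coordinates except $\eta_j$. The condition $\zeta\in\Sigma_n$ then confines $\eta_j^2$ to an interval of length $4M$. Hence the section of this set in the variable $\eta_j$ has measure at most $CM/K$. Apply Cauchy--Schwarz in $\eta_j$ and Plancherel in the other variables. The corresponding part of $T_nF_n$ has squared $L^2$ norm at most $CM/K$ on every hyperplane $\{y_j=\text{const}\}$.

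Altogether,
\[
 \limsup_{n\to\infty}\|T_nF_n\|_{L^2(B_L)}\le CM^{-1/2}+C(LM/K)^{1/2}.
\]
Let $K\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection*{Exclusion of vanishing}
Let $N\ge2$. Two dyadic cubes in $\R^{N-1}$ of equal side are \emph{adjacent}, written $\kappa\approx\kappa'$, if their closures meet. They are \emph{related}, written $\kappa\sim\kappa'$, if they are not adjacent but their parents are. Put
\[
 \phi(\eta)=\sqrt{1-|\eta|^2},\qquad
 \mathcal Ef(x)=\int e^{i(x_1\phi(\eta)+x'\cdot\eta)}f(\eta)\,d\eta .
\]
We use Tao's bilinear theorem for elliptic surfaces \cite[Theorem 1.1 and Section 9]{Tao} in its parabolically rescaled form; see \cite{TVV} and \cite[Appendix A]{FLS}.

\begin{proposition}[Tao]\label{tao}
Let $\frac{N+2}N<r<\frac{N+1}{N-1}$. There are $\delta_0\in(0,1/2)$ and $C$ with the following property. If $\kappa\sim\kappa'$ have side $\varrho$, and $f,f'\in L^2$ are supported in $\kappa\cap B_{\delta_0}$ and $\kappa'\cap B_{\delta_0}$ respectively, then
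\[
 \|\mathcal Ef\,\mathcal Ef'\|_r\le C\varrho^{-\sigma_r}\|f\|_2\|f'\|_2,\qquad
 \sigma_r=\frac{N+1}r-(N-1)>0 .
\]
\end{proposition}

The positivity of $\sigma_r$ makes interactions between distant caps negligible. This is the step that fails at $p=2_*$.

\begin{proposition}[Inverse theorem]\label{inverse}
Let $N\ge1$, $\eps_n\to0$, and $u_n\in H$ with $\|J_nu_n\|_2\le1$. Suppose that $J_n(u_n\circ\mathsf g_n)\rightharpoonup0$ in $L^2$ for every sequence of rigid motions $\mathsf g_n$. Then $\eps_n^\gamma\|u_n\|_p^p\to0$.
\end{proposition}
\begin{proof}
We often drop the index $n$ from $\eps_n$. Fix $M$, and let $v_n$ be the part of $u_n$ with frequencies $||\xi|-1|\le M\eps$. By Lemma~\ref{uniform}, it suffices to prove that $\eps^\gamma\|v_n\|_p^p\to0$. By \eqref{identities},
\begin{equation}\label{L2}
 \|v_n\|_2^2\le\eps^{-2}\D_\eps(u_n)\le\eps^{-\gamma}.
\end{equation}

\emph{Step 1: single caps.} We claim that, for each fixed $K$,
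\begin{equation}\label{caps}
 \sup\bigl\{\|\one_\Omega(D)v_n\|_\infty:\ \Omega\subset\R^N\text{ convex},\ \operatorname{diam}\Omega\le K\sqrt\eps\bigr\}\longrightarrow0 .
\end{equation}
Otherwise, along a subsequence, there are such sets $\Omega_n$ and points $x_n$ at which $|\one_{\Omega_n}(D)v_n|$ stays away from zero. Each $\Omega_n$ meets the shell $||\xi|-1|\le M\eps$. After composing $u_n$ with a rigid motion, we may assume that $x_n=0$ and that $\Omega_n$ contains a point of the shell on the positive $\xi_1$-axis.

For large $n$, the set $\Omega_n'=\xi_\eps^{-1}(\Omega_n)$ is convex and contained in $\Pi_\eps\cap\{|\eta|\le K\}$. By \eqref{bounded}, there is a fixed ball $B$ such that
\[
 \one_{\Omega_n}(D)v_n(0)=\frac1{2(2\pi)^{N/2}}\int\one_{\Omega_n'\cap B}\,\one_{\Sigma_{\eps,M}}w_\eps^{-1/2}\,J_nu_n\,d\zeta .
\]
The indicator functions of convex subsets of $B$ have uniformly bounded variation, so they form a precompact set in $L^2$. The factor multiplying $J_nu_n$ therefore converges strongly in $L^2$ along a subsequence. Since $J_nu_n\rightharpoonup0$, the integral tends to zero. This contradiction proves \eqref{caps}.

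If $N=1$, the shell consists of two intervals of length $2M\eps$. Then $\|v_n\|_\infty\to0$, and \eqref{L2} completes the proof. From now on $N\ge2$.

\emph{Step 2: localization.} Choose $r$ as in Proposition~\ref{tao} with $2r>p$. By \eqref{L2} and H\"older's inequality, it suffices to prove that $\eps^\gamma\|v_n\|_{2r}^{2r}\to0$.

Partition $\R^N$ into congruent cubes of diameter $\delta_0/4$. For small $\eps$, only the finitely many cubes whose closures meet the unit sphere contribute to $v_n$. It is enough to treat $v=\one_{\mathcal C}(D)v_n$ for one such cube $\mathcal C$. Since \eqref{caps} is rotation invariant, we may assume that $\mathcal C$ is a convex subset of $B_{\delta_0/2}(\ee)$. Then $\widehat v$ is supported in
\[
 \{\xi:|\xi'|<\delta_0,\ |\xi_1-\phi(\xi')|\le3M\eps\}.
\]

For a dyadic cube $\kappa\subset\R^{N-1}$, put $v_\kappa=\one_{\R\times\kappa}(D)v$. Fix $K\ge1$ and a dyadic number $\varrho_0\in[K\sqrt\eps,2K\sqrt\eps)$. If two cubes of side $\varrho_0$ are not adjacent, their ancestors are related at exactly one scale $\varrho\ge\varrho_0$. This gives the Whitney decomposition of \cite{TVV}, stopped at scale $\varrho_0$:
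\[
 v^2=V_{\rm near}+V_{\rm far},\qquad
 V_{\rm near}=\sum_{\substack{\kappa\approx\kappa'\\ \text{side }\varrho_0}}v_\kappa v_{\kappa'},\qquad
 V_{\rm far}=\sum_{\varrho\ge\varrho_0}\ \sum_{\substack{\kappa\sim\kappa'\\ \text{side }\varrho}}v_\kappa v_{\kappa'} .
\]
Each cube is adjacent or related to a bounded number of cubes.

\emph{Step 3: separated caps.} We have
\[
 v_\kappa(x)=(2\pi)^{-N/2}\int_{|\theta|\le3M\eps}e^{i\theta x_1}\,
 \mathcal E\bigl[\widehat v_\kappa(\phi(\cdot)+\theta,\cdot)\bigr](x)\,d\theta .
\]
For $\kappa\sim\kappa'$ of side $\varrho$, Minkowski's inequality, Proposition~\ref{tao} and Cauchy--Schwarz in $\theta$ give
\[
 \|v_\kappa v_{\kappa'}\|_r\le CM\eps\varrho^{-\sigma_r}\|v_\kappa\|_2\|v_{\kappa'}\|_2 .
\]
Sum first over the pairs at each scale and then over the scales. Using \eqref{L2} and $1-\sigma_r/2-\gamma=-\gamma/r$, we obtain
\begin{equation}\label{far}
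 \|V_{\rm far}\|_r\le CM\eps(K\sqrt\eps)^{-\sigma_r}\eps^{-\gamma}=CMK^{-\sigma_r}\eps^{-\gamma/r}.
\end{equation}

\emph{Step 4: adjacent caps.} Let $\kappa$ have side $\varrho_0$. The support of $\widehat v_\kappa$ has measure at most $CM\eps\varrho_0^{N-1}\le C_{K,M}\eps^\gamma$. Hence
\[
 \|V_{\rm near}\|_1\le C\eps^{-\gamma},\qquad
 \|V_{\rm near}\|_\infty\le C\sum_\kappa\|v_\kappa\|_\infty^2\le C_{K,M}.
\]
For large $n$ this support has diameter at most $C\varrho_0$. So $v_\kappa=\one_\Omega(D)v_n$, where $\Omega$ is the intersection of $\mathcal C$, $\R\times\kappa$ and a ball of radius $C\varrho_0$. By \eqref{caps}, $\sup_\kappa\|v_\kappa\|_\infty\to0$.

The Fourier transform of $v_\kappa v_{\kappa'}$ is supported in $\R\times(\kappa+\kappa')$, and these sets have bounded overlap for $\kappa\approx\kappa'$. Therefore
\[
 \|V_{\rm near}\|_2^2\le C\sum_{\kappa\approx\kappa'}\|v_\kappa v_{\kappa'}\|_2^2
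 \le C\sup_\kappa\|v_\kappa\|_\infty^2\,\|v\|_2^2=o(\eps^{-\gamma}).
\]
Interpolating with the $L^1$ bound if $r<2$, and with the $L^\infty$ bound if $r>2$, gives $\eps^\gamma\|V_{\rm near}\|_r^r\to0$. Together with \eqref{far}, this yields
\[
 \limsup_{n\to\infty}\eps^\gamma\|v\|_{2r}^{2r}\le C\bigl(MK^{-\sigma_r}\bigr)^r .
\]
Let $K\to\infty$.
\end{proof}

\subsection*{Compactness and proof of the first theorem}
We recall the version of the Br\'ezis--Lieb lemma \cite{BL} given in \cite[Lemma 3.1]{FLS}. Suppose that $|\pi_n|$ is dominated by a fixed function in $L^p$, that $\rho_n$ is bounded in $L^p$, and that $\rho_n\to0$ almost everywhere. Then
\begin{equation}\label{BL}
 \|\pi_n+\rho_n\|_p^p=\|\pi_n\|_p^p+\|\rho_n\|_p^p+o(1).
\end{equation}

\begin{proposition}[Compactness of almost minimizers]\label{compact}
We have $\|T_\eps\|^p\to\mu_p\|T_0\|^p$ as $\eps\downarrow0$. Moreover, let $\eps_n\to0$ and let $u_n\in H$ satisfy
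\[
 \|J_nu_n\|_2=1,\qquad\frac{\D_{\eps_n}(u_n)}{R_{\eps_n}\|u_n\|_p^2}\longrightarrow1 .
\]
After passing to a subsequence and composing with rigid motions, $J_nu_n$ converges strongly in $L^2$ to a function $F$ with $\|T_0F\|_p=\|T_0\|$.
\end{proposition}
\begin{proof}
Put $F_n=J_nu_n$. Pass to a subsequence along which $\|T_n\|^p\to L$. By Lemmas~\ref{uniform} and \ref{fixed},
\[
 0<\mu_p\|T_0\|^p\le L<\infty .
\]
By \eqref{identities} and \eqref{norms}, $\eps_n^\gamma\|u_n\|_p^p=\|T_nF_n\|_p^p\to L$. Rigid motions preserve the hypotheses. So Proposition~\ref{inverse} allows us to assume that $F_n\rightharpoonup F\ne0$.

By Lemma~\ref{fixed},
\[
 T_nF_n=\pi_n+\rho_n+o(1)\ \text{ in }L^p,\qquad
 \pi_n=\re(e^{it/\eps_n}T_0F),\qquad\rho_n=T_n(F_n-F).
\]
Here $|\pi_n|\le|T_0F|$. By Lemma~\ref{local}, $\rho_n\to0$ almost everywhere along a subsequence. Put $\theta=\|F\|_2^2\in(0,1]$, so that $\|F_n-F\|_2^2\to1-\theta$. Then \eqref{BL} gives
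\[
 L\le\mu_p\|T_0F\|_p^p+L(1-\theta)^{p/2}\le L\bigl(\theta^{p/2}+(1-\theta)^{p/2}\bigr).
\]
Since $p>2$, this forces $\theta=1$. Hence $F_n\to F$ strongly and
\[
 L=\mu_p\|T_0F\|_p^p=\mu_p\|T_0\|^p .
\]
Functions $u_n$ as in the statement exist for every sequence $\eps_n\to0$, so the first assertion also follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{fixed} and Proposition~\ref{compact}, $\Sc$ is positive and attained. The first identity in \eqref{Qmass} follows from the normalization of $Q$. The quotient \eqref{Sdef} at the function $Q(\theta t,\sqrt\theta\,y)$ equals
\[
 \bigl(\theta^{2-\alpha}\|\mathcal LQ\|_2^2+\theta^{-\alpha}\|Q\|_2^2\bigr)\big/\|Q\|_p^2,
\]
and it is minimal at $\theta=1$. Hence $(2-\alpha)\|\mathcal LQ\|_2^2=\alpha\|Q\|_2^2$, which gives the second identity. Part (2) follows from \eqref{norms} and Proposition~\ref{compact}.

A ground state satisfies $\D_\eps(u)=R_\eps^{p/(p-2)}$. Put $\mathsf a_n=(\eps_n^2/(2\mu_p))^{1/(p-2)}$ and $F_n=J_nu_n/\mathsf a_n$. Part (2), \eqref{identities} and the identity $\alpha p/(p-2)=\gamma$ give
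\[
 \|F_n\|_2^2=2\eps_n^{\gamma-2}\mathsf a_n^{-2}R_{\eps_n}^{p/(p-2)}\longrightarrow\Sc^{p/(p-2)}.
\]
By Proposition~\ref{compact}, we may assume that $F_n\to F$ in $L^2$, where $Q=T_0F$ minimizes \eqref{Sdef} and $\|Q\|_X^2=\Sc^{p/(p-2)}$. Thus $Q$ is an envelope ground state. Lemmas~\ref{uniform} and \ref{fixed} give \eqref{profile}. Moreover,
\[
 2\eps_n^\gamma\mathsf a_n^{-1}\one_{\Pi_{\eps_n}}(\widehat u_n\circ\xi_{\eps_n})
 =w_{\eps_n}^{-1/2}F_n\longrightarrow\widehat Q\quad\text{in }L^2 .
\]
Since $|\widehat u_n|$ is even and $\xi_{\eps_n}(\zeta)\to\ee$ for each $\zeta$, the measures in part (3) converge as stated.

For part (4), consider the symmetric matrix
\[
 \|u\|_2^{-2}\int\frac{\xi\otimes\xi}{|\xi|^2}\,|\widehat u(\xi)|^2\,d\xi .
\]
By part (3), its distance from the set of rank-one orthogonal projections tends to zero as $\eps\downarrow0$, uniformly over ground states. For small $\eps$ its largest eigenvalue is therefore simple; let $\omega$ be a unit eigenvector. If $u(Ox+x_0)\equiv\pm u(x)$, then $|\widehat u|$ is invariant under $O$. So $O$ commutes with the matrix, and $O\omega=\pm\omega$.
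\end{proof}

\section{Normalized Solutions at Small Mass}

We use the following facts from \cite[Corollaries 2.10 and 3.9]{GH}. For $2<p\le2+4s/N$ and every $c>0$, the infimum \eqref{mc} is attained among real functions of finite energy. Every minimizer solves \eqref{log} with $\lambda_c>b_s$. Finally, $\lambda_c\to b_s$ as $c\downarrow0$, for any choice of minimizers.

\begin{proof}[Proof of Theorem~\ref{normalized}]
The assumption on $p$ implies $p<\bar p$ and $(N+1)(p-2)<8$. We first show that $u_c$ is a solution of least action, by a known comparison; see \cite{FJMM,DST}. Put
\[
 I_c(v)=I(v)+\frac{\lambda_c}2\|v\|_2^2,\qquad
 \mathcal R(v)=\|v\|_p^{-2}\int(\ell+\lambda_c)|\widehat v|^2\,d\xi .
\]
For every $v\ne0$ of finite energy,
\[
 \begin{aligned}
 \Bigl(\frac12-\frac1p\Bigr)\mathcal R(v)^{\frac p{p-2}}&=\max_{\theta>0}I_c(\theta v)
 \ge I_c\Bigl(\frac{cv}{\|v\|_2}\Bigr)\\
 &\ge I_c(u_c)=\Bigl(\frac12-\frac1p\Bigr)\mathcal R(u_c)^{\frac p{p-2}} .
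 \end{aligned}
\]
The last equality follows by testing \eqref{log} with $u_c$. Thus $u_c$ minimizes $\mathcal R$.

Put $k_s=2s/e$ and write $u_c(x)=k_s^{1/(p-2)}v_c(r_sx)$. By \eqref{hlog}, $v_c$ is a ground state of \eqref{E} with $\eps=\eps_c$, and $\eps_c\to0$. Theorem~\ref{main} gives the profile and the absence of radial symmetry. By \eqref{profile} and Lemma~\ref{averaging}, for $q=2$ and $q=p$,
\[
 \|v_c\|_q^q=\bigl(\mu_q\|Q\|_q^q+o(1)\bigr)\Bigl(\frac{\eps_c^2}{2\mu_p}\Bigr)^{\frac q{p-2}}\eps_c^{-\gamma}.
\]
By \eqref{Qmass}, these two norms of $Q$ do not depend on the subsequence. The expansions therefore hold as $c\downarrow0$, uniformly in the choice of minimizer.

Since $\mu_2=1/2$ and $4/(p-2)-\gamma=4/\nu$, we obtain
\[
 c^2=(\mathsf m+o(1))\,\eps_c^{4/\nu},\qquad
 \|u_c\|_p^p=\Bigl(\frac2{2-\alpha}+o(1)\Bigr)(\lambda_c-b_s)c^2 .
\]
The first relation and $\lambda_c-b_s=k_s\eps_c^2$ give the multiplier expansion in \eqref{gaps}. The second gives
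\[
 \begin{aligned}
 m(c)+\frac{b_s}2c^2&=\Bigl(\frac12-\frac1p\Bigr)\|u_c\|_p^p-\frac12(\lambda_c-b_s)c^2\\
 &=\Bigl(\frac{p-2}{p(2-\alpha)}-\frac12+o(1)\Bigr)(\lambda_c-b_s)c^2 .
 \end{aligned}
\]
The constant in the last bracket equals $-1/(2+\nu)$, which completes the proof.
\end{proof}

\section{Axial Symmetry near the Stein--Tomas Exponent}

In this section $d=N-1\in\{1,2\}$ and $p_*=2_*=2+4/d$. We write $\U f(t,y)=e^{it\Delta/2}f(y)$ and, for $\delta>0$,
\[
 \begin{gathered}
 g(y)=\pi^{-d/4}e^{-|y|^2/2},\qquad g_\delta(y)=\delta^{-d/4}g(y/\sqrt\delta),\\
 G=\U g,\qquad G_\delta=\U g_\delta,\qquad Z_\delta=e^{-|t|}G_\delta,\qquad\Cs=\|G\|_{p_*}.
 \end{gathered}
\]
We have $\|G(t)\|_\infty\le(1+t^2)^{-d/4}$, and $G\in L^q$ for $q>2+2/d$. If $A(t)=e^{it\Delta/2}B(t)$, then
\begin{equation}\label{interaction}
 \|A\|_X^2=\int\bigl(\|B'(t)\|_2^2+\|B(t)\|_2^2\bigr)dt,\qquad
 \sup_t\|B(t)\|_2^2\le\tfrac12\|A\|_X^2 .
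\end{equation}
In particular $\|Z_\delta\|_X^2=2$. By scaling,
\begin{equation}\label{Zscale}
 \|Z_\delta\|_q=\delta^{(1-\alpha_q)/2}\bigl\|e^{-\delta|t|}G\bigr\|_q .
\end{equation}

\subsection*{Symmetries of the limiting problem}
Let $\mathcal G$ be the group generated by the maps $A\mapsto e^{i\theta}A(t-t_0,y)$ and
\[
 \Gamma^{a,b}A(t,y)=e^{ia\cdot(y-b)-it|a|^2/2}A(t,y-b-ta),\qquad a,b\in\R^d .
\]
Its elements are isometries of $X$ and of every $L^q$. They map free solutions to free solutions with the same $L^2_y$ norm. They commute with multiplication by $e^{i\sigma t}$ up to a constant phase. The next lemma shows that they are limits of rigid motions.

Let $\mathsf K_a$ be the skew matrix with $\mathsf K_a\ee=(0,a)$ and $\mathsf K_a(0,\eta)=-(a\cdot\eta)\ee$. Given $\eps$, put $O=\exp(\sqrt\eps\,\mathsf K_a)$ and
\[
 u^{a,b}(x)=u\bigl(O^{-1}(x-(0,b/\sqrt\eps))\bigr).
\]

\begin{lemma}\label{motions}
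Let $\eps_k\to0$ and $J_ku_k\to T_0^{-1}A$ in $L^2$. Then
\[
 J_ku_k^{a,b}\to T_0^{-1}\Gamma^{a,b}A\quad\text{in }L^2,
\]
locally uniformly in $(a,b)$. For each $\Gamma\in\mathcal G$ there are rigid motions $\mathsf g_k$ such that $J_k(u_k\circ\mathsf g_k)\to T_0^{-1}\Gamma A$.
\end{lemma}
\begin{proof}
Rigid motions act isometrically on $J_\eps u$. By density, it suffices to treat the case $J_\eps u=F$, with $F$ fixed, continuous and compactly supported. Since $h(|\xi|)$ is rotation invariant, for small $\eps$ we have
\[
 J_\eps u^{a,b}(\zeta)=e^{-ib\cdot\eta}F\bigl(\xi_\eps^{-1}O^{-1}\xi_\eps(\zeta)\bigr).
\]
Expand the exponential to second order. The affine maps $\xi_\eps^{-1}O^{-1}\xi_\eps$ converge, locally uniformly in $a$, to
\[
 (\tau,\eta)\longmapsto\bigl(\tau+a\cdot\eta-\tfrac12|a|^2,\ \eta-a\bigr).
\]
This map preserves $w_0$, and the resulting action on $F$ is that of $T_0^{-1}\Gamma^{a,b}T_0$.

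Translation by $\varsigma\ee$ multiplies $J_\eps u$ by $e^{-i\varsigma(1+\eps\tau)}$. Choose $\varsigma=t_0/\eps+O(1)$ with $\varsigma\equiv-\theta$ modulo $2\pi$. The factor then converges to $e^{i\theta}e^{-it_0\tau}$. This treats the remaining generators, and the general case follows by composition.
\end{proof}

\subsection*{Gaussian envelopes}
We recall the known results on the Strichartz inequality for $d=1,2$. The maximizers were classified by Foschi \cite{Foschi} and by Hundertmark and Zharnitsky \cite{HZ}. Precompactness of maximizing sequences modulo symmetries is due to Kunze \cite{Kunze} and Shao \cite{Shao}.

\begin{proposition}\label{strichartz}
For $f\in L^2(\R^d)$ we have $\|\U f\|_{p_*}\le\Cs\|f\|_2$. Suppose that $\|f_n\|_2=1$ and $\|\U f_n\|_{p_*}\to\Cs$. Then, along a subsequence, there are $\Gamma_n\in\mathcal G$ and $\delta_n>0$ with $\|\Gamma_n\U f_n-G_{\delta_n}\|_{p_*}\to0$.
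\end{proposition}

For $\psi\in L^{p_*'}$, put
\[
 \varphi_\psi(\sigma)=\sup_{\|f\|_2=1}\bigl|\langle e^{i\sigma t}\U f,\psi\rangle\bigr|\le\Cs\|\psi\|_{p_*'} .
\]
This function is unchanged when an element of $\mathcal G$ is applied to $\psi$. Take the Fourier transform of $B$ in $t$. Every $A\in X$ is then written as $A=(2\pi)^{-1/2}\int e^{i\sigma t}\U[\widehat B(\sigma)]\,d\sigma$. Cauchy--Schwarz and \eqref{interaction} give
\begin{equation}\label{endpoint}
 |\langle A,\psi\rangle|^2\le\frac{\|A\|_X^2}{2\pi}\int\frac{\varphi_\psi(\sigma)^2}{1+\sigma^2}\,d\sigma
 \le\frac{\Cs^2}2\|A\|_X^2\|\psi\|_{p_*'}^2 .
\end{equation}
In particular, $\|A\|_q\le C\|A\|_X$ uniformly for $2\le q\le p_*$.

\begin{lemma}\label{gaussian}
Let $p_n\uparrow p_*$, and let $A_n$ minimize \eqref{Sdef} with exponent $p_n$ and $\|A_n\|_X^2=2$. Then $\|A_n\|_{p_n}\to\Cs$. After passing to a subsequence and applying elements of $\mathcal G$, there are $\delta_n>0$ such that
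\begin{equation}\label{regime}
 \delta_n\to0,\qquad\delta_n^{1-\alpha_{p_n}}\to1,\qquad\|A_n-Z_{\delta_n}\|_X\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Compare $A_n$ with $Z_\delta$, and let first $n\to\infty$ and then $\delta\downarrow0$. By \eqref{Zscale}, $\liminf\|A_n\|_{p_n}\ge\Cs$. On the other hand,
\[
 \|A_n\|_{p_n}\le\|A_n\|_2^{1-\alpha_{p_n}}\|A_n\|_{p_*}^{\alpha_{p_n}},\qquad
 \|A_n\|_2\le\sqrt2,\qquad\|A_n\|_{p_*}\le\Cs,
\]
and $\alpha_{p_n}\to1$. Hence both $\|A_n\|_{p_n}$ and $\|A_n\|_{p_*}$ tend to $\Cs$.

Choose unit vectors $\psi_n\in L^{p_*'}$ with $\langle A_n,\psi_n\rangle=\|A_n\|_{p_*}$. By \eqref{endpoint}, along a subsequence,
\begin{equation}\label{ae}
 \varphi_{\psi_n}(\sigma)\to\Cs\quad\text{for almost every }\sigma .
\end{equation}
Fix one such value $\sigma_0$. There are unit vectors $f_n$ with $|\langle e^{i\sigma_0t}\U f_n,\psi_n\rangle|\to\Cs$, and they form a maximizing sequence for the Strichartz inequality. Use Proposition~\ref{strichartz}, and apply the same element of $\mathcal G$ to $A_n$ and $\psi_n$. After adjusting a constant phase, we may assume that
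\[
 \langle e^{i\sigma_0t}G_{\delta_n},\psi_n\rangle\to\Cs .
\]
The unit vector dual to $G_\delta$ is $\Psi_\delta=\Cs^{1-p_*}|G_\delta|^{p_*-2}G_\delta$. Uniform convexity of $L^{p_*'}$ gives $\|\psi_n-e^{i\sigma_0t}\Psi_{\delta_n}\|_{p_*'}\to0$. By scaling,
\[
 \varphi_{\psi_n}(\sigma)=\varphi_{\Psi_1}\bigl(\delta_n(\sigma-\sigma_0)\bigr)+o(1).
\]
We have $\|\Psi_1(t)\|_2\le C(1+t^2)^{-1}$. So the Riemann--Lebesgue lemma for $L^2_y$-valued functions shows that $\varphi_{\Psi_1}(\sigma)\to0$ as $|\sigma|\to\infty$. If $\delta_n$ were bounded below along a subsequence, this would contradict \eqref{ae} for large $\sigma$. Thus $\delta_n\to0$.

By dominated convergence after rescaling, it follows that
\[
 \|\psi_n-\Psi_{\delta_n}\|_{p_*'}\to0,\qquad\langle Z_{\delta_n},\psi_n\rangle\to\Cs .
\]
Hence $\langle A_n+Z_{\delta_n},\psi_n\rangle\to2\Cs$, and \eqref{endpoint} yields $\liminf\|A_n+Z_{\delta_n}\|_X^2\ge8$. The parallelogram law gives $\|A_n-Z_{\delta_n}\|_X\to0$.

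Consequently $\|Z_{\delta_n}\|_{p_n}\to\Cs$. Dominated convergence also gives $\|e^{-\delta_n|t|}G\|_{p_n}\to\Cs$. The second limit in \eqref{regime} now follows from \eqref{Zscale}.
\end{proof}

\subsection*{A spectral gap for odd perturbations}
Put
\[
 \begin{aligned}
 \Hs_p(A;W)&=\frac1p\frac{d^2}{d\theta^2}\Big|_{\theta=0}\|A+\theta W\|_p^p\\
 &=\int\Bigl(\frac p2|A|^{p-2}|W|^2+\frac{p-2}2\re\bigl(|A|^{p-4}\overline A^{\,2}W^2\bigr)\Bigr).
 \end{aligned}
\]
Let $\rr$ denote the reflection $y_1\mapsto-y_1$. For $W\in X$, define
\[
 \mathsf P_\delta W=\delta^{-1/2}\int W(0,y)\,y\,g_\delta(y)\,dy\in\mathbb C^d .
\]
By \eqref{interaction}, $|\mathsf P_\delta W|\le C\|W\|_X$, with $C$ independent of $\delta$.

\begin{lemma}\label{gap}
Let $p_n\uparrow p_*$, and let $A_n\in X$ and $\delta_n$ satisfy \eqref{regime}. Suppose that
\[
 \|W_n\|_X^2\le2,\qquad W_n\circ\rr=-W_n,\qquad\mathsf P_{\delta_n}W_n=0 .
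\]
Then $\limsup\Hs_{p_n}(A_n;W_n)\le\frac79\Cs^{p_*}$.
\end{lemma}
\begin{proof}
For $3\le p\le p_*$, H\"older's inequality gives
\[
 |\Hs_p(A;W)-\Hs_p(A';W)|\le C\bigl(\|A\|_p+\|A'\|_p\bigr)^{p-3}\|A-A'\|_p\|W\|_p^2 .
\]
We may therefore replace $A_n$ by $Z_{\delta_n}$. Put
\[
 \widetilde W_n(t,y)=\delta_n^{d/4}W_n(\delta_nt,\sqrt{\delta_n}\,y),\qquad f_n=\widetilde W_n(0).
\]
Then
\[
 \Hs_{p_n}(Z_{\delta_n};W_n)=\delta_n^{p_n(1-\alpha_{p_n})/2}\,\Hs_{p_n}\bigl(e^{-\delta_n|t|}G;\widetilde W_n\bigr),
\]
and the prefactor tends to one. By \eqref{interaction},
\[
 \|\widetilde W_n(t)\|_2\le1,\qquad
 \|\widetilde W_n(t)-\U f_n(t)\|_2\le\min\bigl\{2,(2\delta_n|t|)^{1/2}\bigr\}.
\]
For large $n$, the two coefficients of the quadratic form $\Hs_{p_n}(e^{-\delta_n|t|}G;\cdot)$ are bounded by $C(1+t^2)^{-3/4}$. For each $t$ they converge, uniformly in $y$, to those of $\Hs_{p_*}(G;\cdot)$. Dominated convergence in $t$ gives
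\[
 \Hs_{p_n}\bigl(e^{-\delta_n|t|}G;\widetilde W_n\bigr)=\Hs_{p_*}(G;\U f_n)+o(1).
\]
The function $f_n$ is odd in $y_1$, so it is orthogonal to $g$ and $|y|^2g$. It is orthogonal to each $y_jg$ because $\mathsf P_{\delta_n}W_n=0$. Since $\|f_n\|_2\le1$, Lemma~\ref{hermite} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{axial}]
Suppose that the theorem fails. Then there are $p_n\uparrow p_*$, with $p_n>3$, and for each $n$ the following data: an admissible symbol of order at least $N/(N+1)$, a sequence $\eps_k\to0$, and ground states $u_k$ that no rigid motion makes invariant under $O(d)$. Here $O(d)$ acts on $x'$, and this action commutes with $J_k$, $T_k$ and $T_0$. We suppress the dependence of $u_k$ on $n$. We multiply $u_k$ by a positive constant so that $F_k=J_ku_k$ satisfies $\|F_k\|_2^2=2$.

By Proposition~\ref{compact}, we may assume that $F_k\to T_0^{-1}A_n$ as $k\to\infty$, where $A_n$ is as in Lemma~\ref{gaussian}. By that lemma and Lemma~\ref{motions}, we may also assume \eqref{regime}.

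\emph{Step 1: choice of the axis.} A Gaussian integral gives
\[
 \mathsf P_\delta\Gamma^{a/\sqrt\delta,\sqrt\delta\,b}Z_\delta
 =\tfrac12e^{-(|a|^2+|b|^2)/4-ia\cdot b/2}\,(b+ia).
\]
On a ball of radius $\varrho\le1$ about the origin of $\R^{2d}$, this map has degree $\pm1$. Its modulus is at least $\varrho/3$ on the boundary. Take $\varrho_n=\|A_n-Z_{\delta_n}\|_X^{1/2}+1/n$, and fix a large $n$. Replacing $Z_{\delta_n}$ by $A_n$ changes the map by at most $C\varrho_n^2$. By Lemma~\ref{motions}, for large $k$ the continuous map
\[
 (a,b)\longmapsto\mathsf P_{\delta_n}T_0J_k\,u_k^{a/\sqrt{\delta_n},\sqrt{\delta_n}\,b}
\]
therefore has a zero $(a_k,b_k)$ in the ball of radius $\varrho_n$.

Replace $u_k$ by the corresponding moved function, and pass to a subsequence with $(a_k,b_k)\to(a,b)$. This replaces $A_n$ by $\Gamma^{a/\sqrt{\delta_n},\sqrt{\delta_n}b}A_n$. Property \eqref{regime} persists, because $\varrho_n\to0$ and
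\[
 \bigl\|\Gamma^{a/\sqrt\delta,\sqrt\delta\,b}Z_\delta-Z_\delta\bigr\|_X
 =\sqrt2\,\bigl\|e^{ia\cdot(y-b)}g(y-b)-g\bigr\|_2 .
\]
We have now arranged that
\begin{equation}\label{orth}
 \mathsf P_{\delta_n}T_0F_k=0 .
\end{equation}

The group $O(d)$ is generated by reflections, so some reflection does not fix $u_k$. Condition \eqref{orth} and the function $Z_{\delta_n}$ are invariant under $O(d)$. Composing $u_k$ with an element of $O(d)$ and extracting once more, we may assume that $F_k\circ\rr\ne F_k$ for all $k$.

\emph{Step 2: the difference equation.} Keep $n$ fixed, and write $p=p_n$ and $U_k=T_kF_k$. Since $F_k$ maximizes $\|T_kF\|_p$ on the sphere $\|F\|_2^2=2$, we have
\[
 \int|U_k|^{p-2}U_k\,T_kY=\tfrac12\|U_k\|_p^p\re\langle F_k,Y\rangle\qquad(Y\in L^2).
\]
The same identity holds with $F_k\circ\rr$ and $U_k\circ\rr$. Subtract the two identities and take
\[
 Y=Y_k=\sqrt2\,\frac{F_k-F_k\circ\rr}{\|F_k-F_k\circ\rr\|_2}.
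\]
This gives
\begin{equation}\label{difference}
 \int V_k\,(T_kY_k)^2=\|U_k\|_p^p,\qquad
 V_k=(p-1)\int_0^1\bigl|\sigma U_k+(1-\sigma)U_k\circ\rr\bigr|^{p-2}d\sigma .
\end{equation}
Along a subsequence, $Y_k\rightharpoonup Y$. The function $W_n=T_0Y$ is odd in $y_1$ and satisfies $\|W_n\|_X^2\le2$. By \eqref{orth}, $\mathsf P_{\delta_n}W_n=0$.

\emph{Step 3: the limit $k\to\infty$.} The right side of \eqref{difference} tends to $\mu_p\|A_n\|_p^p$. Put $A_n^\sigma=\sigma A_n+(1-\sigma)A_n\circ\rr$. By Lemmas~\ref{uniform} and \ref{fixed}, $V_k$ differs by $o(1)$ in $L^{p/(p-2)}$ from
\[
 V_k^0=(p-1)\int_0^1\bigl|\re(e^{it/\eps_k}A_n^\sigma)\bigr|^{p-2}d\sigma .
\]
These functions are dominated by $V^*=(p-1)(|A_n|+|A_n\circ\rr|)^{p-2}\in L^{p/(p-2)}$. In addition,
\[
 T_kY_k=\re(e^{it/\eps_k}W_n)+\rho_k+o(1)\ \text{ in }L^p,\qquad\rho_k=T_k(Y_k-Y).
\]
The sequence $\rho_k$ is bounded in $L^p$, and it tends to zero in $L^2_{\rm loc}$ by Lemma~\ref{local}. Approximating $V^*$ by bounded functions of compact support, we obtain $\int V^*\rho_k^2\to0$. Thus $\rho_k$ does not contribute to the limit of \eqref{difference}.

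For complex numbers $A,W$ and real $\varsigma$, we have
\[
 \frac1{2\pi}\int_0^{2\pi}\bigl|\re\bigl(e^{i\theta}(A+\varsigma W)\bigr)\bigr|^p\,d\theta=\mu_p|A+\varsigma W|^p .
\]
Differentiate this identity twice in $\varsigma$ and apply Lemma~\ref{averaging}. The left side of \eqref{difference} is seen to converge to $\mu_p\int_0^1\Hs_p(A_n^\sigma;W_n)\,d\sigma$. Hence there is $\sigma_n\in[0,1]$ such that
\[
 \Hs_{p_n}(A_n^{\sigma_n};W_n)\ge\|A_n\|_{p_n}^{p_n}.
\]

\emph{Step 4: the limit $n\to\infty$.} By Lemma~\ref{gaussian}, the right side tends to $\Cs^{p_*}$. Since $Z_{\delta_n}\circ\rr=Z_{\delta_n}$, the functions $A_n^{\sigma_n}$ satisfy \eqref{regime}. By Lemma~\ref{gap}, the upper limit of the left side is at most $\frac79\Cs^{p_*}$. This contradiction proves the theorem.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

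\subsection*{Averaging over the carrier wave}
The following fact is standard.

\begin{lemma}\label{averaging}
Let $\Phi(\theta,t,y)$ be measurable, and continuous and $2\pi$-periodic in $\theta$. Assume that $\sup_\theta|\Phi|\in L^1(\R^N)$. Then, as $\eps\downarrow0$,
\[
 \int\Phi(t/\eps,t,y)\,dt\,dy\longrightarrow\frac1{2\pi}\int\!\!\int_0^{2\pi}\Phi(\theta,t,y)\,d\theta\,dt\,dy .
\]
\end{lemma}
\begin{proof}
Let $\Phi_j$ be the Fej\'er means of $\Phi$ in $\theta$. By dominated convergence, $\sup_\theta|\Phi_j-\Phi|\to0$ in $L^1$. For each $\Phi_j$, the assertion is the Riemann--Lebesgue lemma.
\end{proof}

\subsection*{The second variation at the Gaussian}
The existence of a gap in the next lemma is due to Duyckaerts, Merle and Roudenko \cite{DMR}. We include the computation in our normalization.

\begin{lemma}\label{hermite}
Let $d\in\{1,2\}$, and let $f\in L^2(\R^d)$ be orthogonal to $g$, $y_1g,\dots,y_dg$ and $|y|^2g$. Then
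\[
 \Hs_{p_*}(G;\U f)\le\tfrac79\,\Cs^{p_*}\|f\|_2^2 .
\]
\end{lemma}
\begin{proof}
Write $p=p_*$. Decompose $f=\sum_{j\ge2}f_j$, where $f_j$ lies in the eigenspace of $\frac12(-\Delta+|y|^2-d)$ with eigenvalue $j$. Then $f_j(-y)=(-1)^jf_j(y)$. With $t=\tan\theta$, the lens transform reads
\[
 \U f(t,y)=(\cos\theta)^{d/2}e^{i\Theta(t,y)}\sum_je^{-ij\theta}f_j(y\cos\theta),
\]
where the real phase $\Theta$ does not depend on $f$. Since $dp/2=d+2$, a change of variables gives $\Cs^p=\pi\int g^p$ and
\[
 \Hs_p(G;\U f)=\int_{-\pi/2}^{\pi/2}\!\int g^{p-2}\Bigl(\frac p2\Bigl|\sum_je^{-ij\theta}f_j\Bigr|^2
 +\frac{p-2}2\re\Bigl(\sum_je^{-ij\theta}f_j\Bigr)^2\Bigr)dy\,d\theta .
\]
Terms whose two indices have different parity vanish on integration in $y$. The remaining terms with a nonzero frequency vanish on integration in $\theta$. Hence
\[
 \Hs_p(G;\U f)=\Cs^p\sum_j\frac p2\,\mathfrak w(f_j),\qquad
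 \mathfrak w(f_j)=\frac{\int e^{-2|y|^2/d}|f_j|^2}{\int e^{-2|y|^2/d}g^2}.
\]
It remains to show that $\frac p2\mathfrak w(f_j)\le\frac79\|f_j\|_2^2$.

If $d=1$, then $p/2=3$ and only $j\ge3$ occurs. For the normalized Hermite functions $\chi_j$, Mehler's formula gives
\[
 \sum_{j\ge0}z^j\,\mathfrak w(\chi_j)=\bigl((1-z)(1+z/3)\bigr)^{-1/2},\qquad\text{so}\qquad
 \mathfrak w(\chi_j)=\frac1\pi\int_0^\pi\Bigl(\frac{1+2\cos\vartheta}3\Bigr)^jd\vartheta .
\]
Thus $\mathfrak w(\chi_3)=7/27$, and $\mathfrak w(\chi_j)\le\mathfrak w(\chi_4)=19/81<7/27$ for $j\ge4$.

If $d=2$, then $p/2=2$. In polar coordinates, the $j$th eigenspace has an orthonormal basis $\chi_{k,l}$ proportional to
\[
 |y|^{|l|}e^{il\vartheta}L_k^{|l|}(|y|^2)e^{-|y|^2/2},\qquad2k+|l|=j .
\]
These functions have distinct values of $l$, so they remain orthogonal for any radial weight. The classical Laguerre integrals \cite[7.414]{GR} are
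\[
 \int_0^\infty e^{-x}x^lL_k^l(x)^2dx=\frac{(k+l)!}{k!},\qquad
 \int_0^\infty e^{-2x}x^lL_k^l(x)^2dx=\frac{(2k+l)!}{k!^2\,2^{2k+l+1}} .
\]
They give $\mathfrak w(\chi_{k,l})=\binom jk2^{-j}$. The orthogonality conditions remove $j\le1$ and $(k,l)=(1,0)$. In all other cases $\binom jk2^{-j}\le3/8$, and $2\cdot\frac38<\frac79$.
\end{proof}

\end{document}
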